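\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Anisotropic conductivities of known structure]{An Inverse Problem for Anisotropic Conductivities of Known Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Calder\'on problem for the equation
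\begin{equation*}
\nabla\cdot\big(A(x,a(x))\nabla u\big)=0,
\end{equation*}
where the matrix function $A$ is given and the scalar function $a$ is unknown. This problem goes back to Kohn, Vogelius and Alessandrini. We prove that if $A$ is increasing in its second argument, then the Dirichlet-to-Neumann map on any boundary patch determines every smooth $a$, in all dimensions $n\ge2$. In simply connected planar domains, full data determine every bounded measurable $a$. Monotonicity can be replaced by a weaker condition on the principal symbol of the Dirichlet-to-Neumann map, and examples show that this condition is sharp. For $n\ge3$ we also prove uniqueness for diagonal conductivities and, under geometric assumptions, for conductivities with known eigenvalues.

We start from existing theorems that determine a conductivity up to a diffeomorphism; for $n\ge3$ the theorem used is from a recent preprint of OpenAI. Our contribution is to remove the diffeomorphism. Adapting an idea of Liimatainen and Nurminen, we show that the structure of the conductivity forces the diffeomorphism and the unknown function to satisfy a coupled system, for which unique continuation holds.
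\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the conductivity equation
\begin{equation}\label{cond}
\nabla\cdot(\sigma\nabla u)=0\quad\text{in }\Om
\end{equation}
when the matrix $\sigma$ has a structure that is known in advance. Throughout, $\Om\subset\R^n$, $n\ge2$, is a bounded connected open set with smooth boundary. Conductivities take values in the set $S^n_+$ of real symmetric positive definite matrices. For a nonempty open set $\Sigma\subset\p\Om$, the \emph{Dirichlet-to-Neumann map} (DN map) on $\Sigma$ is given by
\begin{equation*}
\langle\Lambda^\Sigma_\sigma f,h\rangle=\int_\Om\sigma\nabla u_f\cdot\nabla u_h\,dx,\qquad f,h\in C_c^\infty(\Sigma),
\end{equation*}
where $u_f$ solves \eqref{cond} with boundary value $f$. We write $\Lambda_\sigma$ when $\Sigma=\p\Om$.

A general $\sigma$ cannot be recovered. As Tartar observed (see \cite{KV84}), if a diffeomorphism $\phi$ of $\ol\Om$ fixes $\Sigma$ pointwise, then $\sigma$ and
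\begin{equation}\label{push}
\phi_*\sigma=\frac{D\phi\,\sigma\,D\phi^T}{\abs{\det D\phi}}\circ\phi^{-1}
\end{equation}
have the same DN map on $\Sigma$. Suppose then that
\begin{equation*}
\sigma(x)=A(x,a(x)),
\end{equation*}
where $I\subset\R$ is a compact interval and $A\colon\ol\Om\times I\to S^n_+$ is a given smooth map. Our question is:
\begin{center}
\textbf{Inverse problem:} If $A$ is known, does the DN map determine $a$?
\end{center}

To state the answer, associate with $\sigma\in S_+^n$ and $\nu\in\R^n\setminus\{0\}$ the quadratic form
\begin{equation}\label{Q}
Q_\nu(\sigma)(\xi)=(\sigma\nu\cdot\nu)(\sigma\xi\cdot\xi)-(\sigma\nu\cdot\xi)^2,\qquad\xi\in\R^n.
\end{equation}
At a boundary point with unit normal $\nu$, this is the square of the principal symbol of the DN map. We call $A$ \emph{separating} if, for every $x\in\ol\Om$ and $\nu\ne0$, the curve $t\mapsto Q_\nu(A(x,t))$ is injective and its derivative never vanishes. In other words, the parameter could be read from the principal symbol on any hypersurface through $x$.

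\begin{thm}\label{main}
Let $n\ge2$, let $\Sigma\subset\p\Om$ be nonempty and open, and let $A$ be separating. Let $a_1,a_2\in C^\infty(\ol\Om;I)$ and put $\sigma_j(x)=A(x,a_j(x))$. If
\begin{equation*}
\Lambda^\Sigma_{\sigma_1}=\Lambda^\Sigma_{\sigma_2},
\end{equation*}
then $a_1=a_2$ in $\Om$. In particular, this holds whenever $\p_tA$ is positive semidefinite and nonzero at every point of $\ol\Om\times I$.
\end{thm}

In the plane the unknown function needs no regularity.

\begin{thm}\label{planar}
Let $n=2$, let $\Om$ be simply connected, and let $A$ be separating. Let $a_1,a_2\colon\Om\to I$ be measurable and put $\sigma_j(x)=A(x,a_j(x))$. If $\Lambda_{\sigma_1}=\Lambda_{\sigma_2}$, then $a_1=a_2$ almost everywhere.
\end{thm}

In Section \ref{sec_sharp} we show that every way in which the derivative condition can fail is realized by a family for which uniqueness fails, even with full data. We also show that when $n=2$ or $n=3$, no family with two or more parameters is separating. Nevertheless, full data can determine several unknown functions, as the next two theorems show.

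\begin{thm}\label{diagthm}
Let $n\ge3$, and let $\sigma_1,\sigma_2\in C^\infty(\ol\Om;S_+^n)$ be diagonal at every point. If $\Lambda_{\sigma_1}=\Lambda_{\sigma_2}$, then $\sigma_1=\sigma_2$.
\end{thm}

\begin{thm}\label{eigthm}
Let $n\ge3$. Let $\sigma_1,\sigma_2\in C^\infty(\ol\Om;S_+^n)$ agree on $\p\Om$ and have the same eigenvalues, counted with multiplicity, at every point. Suppose that the number of distinct eigenvalues is constant on $\ol\Om$. Suppose also that there are a smooth orthonormal frame $e_1,\dots,e_n$ of eigenvectors of $\sigma_2$ and a function $\rho\in C^\infty(\ol\Om)$ such that
\begin{equation*}
e_i\cdot\nabla\rho\ne0\quad\text{on }\ol\Om,\qquad i=1,\dots,n.
\end{equation*}
If $\Lambda_{\sigma_1}=\Lambda_{\sigma_2}$, then $\sigma_1=\sigma_2$.
\end{thm}

For $n\ge3$ these theorems depend on the preprint \cite{OAI26a}, whose main result we quote in Section \ref{sec_diffeo} and do not reprove. The rigidity statements proved here, Propositions \ref{rigid}, \ref{rigid2}, \ref{rigid_diag} and \ref{rigid_eig}, are independent of it. So are all our results for $n=2$.

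\subsection{Motivation}
Muscle, white matter and sedimentary rock conduct differently in different directions. For such media, uniqueness up to \eqref{push} leaves the position of every interior feature undetermined. Often, however, a good deal is known about the material. Its conductivity may depend in a known way on one quantity, such as a concentration or a temperature. Its principal directions may be known from another imaging method, or it may consist of known crystals whose orientation is unknown. It is natural to ask which kinds of prior information remove the ambiguity.

The basic case is that of one unknown function. The family $A(x,t)=tI_{n\times n}$ gives the isotropic Calder\'on problem. For a general family, a diffeomorphism relating two conductivities need not be conformal, and the usual way of excluding it does not apply. Theorem \ref{main} shows that monotonicity in $t$, the assumption long used to recover $a$ at the boundary, is also enough in the interior.

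\subsection{Earlier works}
Uniqueness for isotropic conductivities was proved in \cite{SU87} for $n\ge3$ and in \cite{Nac96,AP06} for $n=2$. Anisotropic conductivities in the plane are determined up to a diffeomorphism \cite{Syl90,Nac96}. This remains true for bounded measurable coefficients \cite{ALP05} and, for smooth coefficients, with data on an arc \cite{IUY12}. For $n\ge3$ the corresponding statement was proved for real analytic metrics in \cite{LU89} and for quasianalytic ones in \cite{CJLT26}. The smooth case, with data on an arbitrary patch, is the subject of \cite{OAI26a}, where the diffeomorphism is also removed for isotropic conductivities. By \cite{OAI26b}, bounded measurable isotropic conductivities are not determined when $n=3$, so Theorem \ref{planar} has no analogue in that dimension.

The study of structured conductivities began with Kohn and Vogelius \cite{KV84}. They assumed that the eigenvectors and all but one of the eigenvalues are known, so that $\p_tA$ has rank one, and recovered the last eigenvalue at the boundary. Alessandrini \cite{Ale90} introduced the families $A(a(x))$ with $\p_tA>0$. Alessandrini and Gaburro \cite{AG01,AG09} allowed dependence on $x$ and local data. These papers recover $a$ and its derivatives at the boundary, which yields interior uniqueness for piecewise analytic coefficients. Monotone families of metrics are treated in \cite{GL09}, and boundary determination for complex families in \cite{CG26}. Other interior results concern piecewise constant or piecewise polynomial coefficients \cite{GS15,AdHG17,Car26}. For the family $tA_0(x)$, Lionheart \cite{Lio97} removed the diffeomorphism by the rigidity of conformal maps; see also \cite{DKSU09}. To our knowledge, interior uniqueness for smooth $a$ and a general monotone family has been open in every dimension. Theorem \ref{main} covers both the class of \cite{KV84} and that of \cite{Ale90,AG01,AG09}, for smooth coefficients.

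Conductivities with known eigenvectors and unknown eigenvalues were studied in \cite{Aba11}, where numerical experiments suggested uniqueness. Theorem \ref{diagthm} proves it when the eigenvectors are constant. Remark \ref{torus} shows that it is false for some variable eigenvectors. We do not characterize the frames for which it holds.

Our approach comes from the work of Liimatainen and Nurminen \cite{LN25} on the prescribed mean curvature equation. There the linearized equation has an anisotropic conductivity of a special algebraic form. The authors first determine it up to a diffeomorphism. They then insert the special form into the transformation law, derive a coupled system for the diffeomorphism and the unknowns, and solve it by unique continuation and a Liouville type theorem. Related arguments for the weighted $p$-Laplace equation are in \cite{CF25,LL26,QXZZ26}. In \cite{LN25,CF25,LL26} the diffeomorphism is eliminated by showing that it is conformal, using information supplied by the nonlinear equation. Our equation is linear and supplies no such information.

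\subsection{Method of proof}
Let $n\ge3$ and let $g_1,g_2$ be the Riemannian metrics associated with $\sigma_1,\sigma_2$. Equality of the DN maps gives a diffeomorphism $\phi$ with $g_1=\phi^*g_2$. Put
\begin{equation*}
X=\phi-\Id,\qquad w=a_1-a_2.
\end{equation*}
Since both metrics belong to the same family, we have
\begin{equation*}
g_1-g_2=wG
\end{equation*}
for a smooth symmetric matrix field $G$. The separating condition says exactly that, as a quadratic form, $G$ vanishes on no hyperplane.

We use this fact twice. On $\Sigma$ it shows that $w$ and $X$ have zero Cauchy data; see Section \ref{sec_boundary}. In the interior we combine it with the invariance of curvature under $\phi$, which plays the role that the invariance of the Schr\"odinger potential has in \cite{LN25}. A suitable combination of the curvature identities is a scalar elliptic equation for $w$, with lower order terms involving $X$. The transformation law for Christoffel symbols controls all second derivatives of $X$. Together these give
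\begin{equation*}
\abs{P(w,X)}\le C\big(\abs{(w,X)}+\abs{\nabla(w,X)}\big)
\end{equation*}
near each point, with a scalar elliptic operator $P$. Unique continuation then gives $w=0$ and $\phi=\Id$; see Section \ref{sec_system}.

In the plane, the determinant of a conductivity transforms as a scalar. This gives a pointwise bound in place of the curvature equation, and $X$ satisfies a Beltrami inequality; see Section \ref{sec_plane}. For Theorems \ref{diagthm} and \ref{eigthm} the coupled system consists of transport inequalities; see Section \ref{sec_eigen}. The hyperbolic structure used there was found by DeTurck and Yang \cite{DY84} in their study of triply orthogonal systems and of deformations with prescribed principal strains.

\section{Determination up to a diffeomorphism}\label{sec_diffeo}

For $n\ge3$ we associate with $\sigma\in S_+^n$ the metric
\begin{equation*}
g(\sigma)=(\det\sigma)^{1/(n-2)}\sigma^{-1}.
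\end{equation*}
Then $\sigma=(\det g)^{1/2}g^{-1}$, so $\sigma\nabla u\cdot\nabla v\,dx=\langle du,dv\rangle_g\,dV_g$. If $g_j=g(\sigma_j)$, the relation $\sigma_2=\phi_*\sigma_1$ is equivalent to $g_1=\phi^*g_2$. We use the following results.

\begin{thm}\label{known}
\begin{enumerate}
\item[(a)] {\rm(\cite[Theorem 1.1 and Corollary 1.2]{OAI26a})} Let $n\ge3$ and $\sigma_1,\sigma_2\in C^\infty(\ol\Om;S_+^n)$. Let $\Sigma\subset\p\Om$ be nonempty and open, possibly all of $\p\Om$. If $\Lambda^\Sigma_{\sigma_1}=\Lambda^\Sigma_{\sigma_2}$, then there is a smooth diffeomorphism $\phi$ of $\ol\Om$ with $\phi|_\Sigma=\Id$ and $g_1=\phi^*g_2$.
\item[(b)] {\rm(\cite[Theorem 1.2]{IUY12})} Under the same assumptions with $n=2$, there is a $C^1$ diffeomorphism $\phi$ of $\ol\Om$ with $\phi|_\Sigma=\Id$ and $\sigma_2=\phi_*\sigma_1$.
\item[(c)] {\rm(\cite[Theorem 1]{ALP05})} Let $\Om\subset\R^2$ be simply connected, and let $\sigma_1,\sigma_2\colon\Om\to S_+^2$ be measurable, with $\sigma_j$ and $\sigma_j^{-1}$ bounded. If $\Lambda_{\sigma_1}=\Lambda_{\sigma_2}$, then there is a quasiconformal homeomorphism $\phi\in W^{1,2}(\Om;\R^2)$ of $\Om$ with $\phi|_{\p\Om}=\Id$ and $\sigma_2=\phi_*\sigma_1$ almost everywhere.
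\end{enumerate}
\end{thm}

Next we rewrite the separating condition. Every matrix in $S_+^n$ has a unique representation
\begin{equation}\label{block}
\sigma[Q,b,c]=\begin{pmatrix}c^{-1}(Q+bb^T)&b\\ b^T&c\end{pmatrix},\qquad Q\in S_+^{n-1},\ b\in\R^{n-1},\ c>0,
\end{equation}
and $(Q,b,c)$ are smooth coordinates on $S_+^n$. For $\nu=(0,\dots,0,1)$ and $\xi=(\xi',\xi_n)$, substitution in \eqref{Q} gives
\begin{equation}\label{Qblock}
Q_\nu(\sigma[Q,b,c])(\xi)=Q\xi'\cdot\xi'.
\end{equation}

\begin{lem}\label{sep}
\begin{enumerate}
\item[(i)] If $\p_tA$ is positive semidefinite and nonzero at every point, then $A$ is separating.
\item[(ii)] If $n=2$, then $A$ is separating if and only if $\p_t\det A$ never vanishes.
\item[(iii)] If $n\ge3$, then $A$ is separating if and only if, for every $x\in\ol\Om$ and every hyperplane $H\subset\R^n$, the curve $t\mapsto g(A(x,t))|_H$ is injective and its derivative never vanishes.
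\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $x$ and $\nu$, and let $\xi_1,\dots,\xi_{n-1}$ be a basis of $\nu^\perp$. Let $M_i(t)\in S_+^2$ be the Gram matrix of $\nu,\xi_i$ with respect to $A(x,t)$. Then $Q_\nu(A(x,t))(\xi_i)=\det M_i(t)$ and $M_i'\ge0$. Hence
\begin{equation*}
(\det M_i)'=\det M_i\,\tr(M_i^{-1}M_i')\ge0,
\end{equation*}
with equality only if $M_i'=0$. A nonzero semidefinite form cannot vanish on all vectors of a basis, so at each $t$ some $M_i'$ is nonzero. Thus $\sum_iQ_\nu(A(x,t))(\xi_i)$ has a positive derivative, which proves (i).

For (ii) and (iii) we may rotate and rescale so that $\nu=(0,\dots,0,1)$. By \eqref{block}, $\det\sigma=c^{2-n}\det Q$, and the upper left block of $\sigma^{-1}$ is $cQ^{-1}$. If $n=2$, then $Q=\det\sigma$, and (ii) follows from \eqref{Qblock}. If $n\ge3$, the restriction of $g(\sigma)$ to $\nu^\perp$ is
\begin{equation*}
h=(\det Q)^{1/(n-2)}Q^{-1}.
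\end{equation*}
The map $Q\mapsto h$ is a diffeomorphism of $S_+^{n-1}$, with inverse $h\mapsto(\det h)h^{-1}$. This proves (iii).
\end{proof}

Let $n\ge3$, let $A$ be separating, and let $g_j(x)=g(A(x,a_j(x)))$ with $a_j\in C^\infty(\ol\Om;I)$. With $w=a_1-a_2$ we have
\begin{equation}\label{wG}
g_1-g_2=wG,\qquad G(x)=\int_0^1\p_t\big[g(A(x,t))\big]\Big|_{t=a_2(x)+sw(x)}\,ds.
\end{equation}
The field $G$ is smooth on $\ol\Om$, and
\begin{equation}\label{Gnonzero}
G(x)|_H\ne0\quad\text{for every }x\in\ol\Om\text{ and every hyperplane }H.
\end{equation}
Indeed, where $w(x)\ne0$ this follows from the injectivity in Lemma \ref{sep}(iii), and where $w(x)=0$ it is the condition on the derivative.

\section{Boundary information}\label{sec_boundary}

In this section $n\ge3$, the metrics $g_1,g_2$ are smooth on $\ol\Om$, and $\phi$ is a smooth diffeomorphism of $\ol\Om$ such that
\begin{equation}\label{isom}
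g_1=\phi^*g_2,\qquad\phi|_\Sigma=\Id.
\end{equation}
We write $X=\phi-\Id$, and $\nu$ is the Euclidean outward unit normal. At each $x\in\Sigma$, the map $D\phi(x)$ is the identity on $T_x\p\Om$.

\begin{lem}\label{Dphi}
If $x\in\Sigma$ and $g_1(x)=g_2(x)$, then $DX(x)=0$.
\end{lem}

\begin{proof}
The map $D\phi(x)$ is a linear isometry of $g_1(x)$ that fixes a hyperplane pointwise. It is therefore the identity or the reflection in that hyperplane. Since $\phi$ maps $\ol\Om$ to itself, $D\phi(x)$ takes inward vectors to inward vectors, which excludes the reflection.
\end{proof}

\begin{lem}\label{cauchy}
If \eqref{wG} and \eqref{Gnonzero} hold, then $w$, $X$ and their first derivatives vanish on $\Sigma$.
\end{lem}

\begin{proof}
Let $x\in\Sigma$. By \eqref{isom}, the forms $g_1(x)$ and $g_2(x)$ agree on $T_x\p\Om$. Thus $w(x)G(x)$ vanishes on this hyperplane, and \eqref{Gnonzero} gives $w(x)=0$. Hence $g_1=g_2$ on $\Sigma$, and $DX=0$ on $\Sigma$ by Lemma \ref{Dphi}.

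It remains to treat $\p_\nu w$. Fix $x\in\Sigma$ and $\xi\in T_x\p\Om$, and regard $\xi$ and $\nu=\nu(x)$ as constant vectors. Differentiating $DX=0$ along $\Sigma$ gives $\p_\xi\p_\nu X(x)=0$. By \eqref{wG} and \eqref{isom},
\begin{equation*}
wG(\xi,\xi)=(g_2\circ\phi)(\xi+\p_\xi X,\xi+\p_\xi X)-g_2(\xi,\xi)\quad\text{in }\ol\Om.
\end{equation*}
Apply $\p_\nu$ at $x$. Since $w$, $X$ and $DX$ vanish there, we obtain
\begin{equation*}
(\p_\nu w)\,G(\xi,\xi)=2g_2(\xi,\p_\nu\p_\xi X)=0.
\end{equation*}
This holds for every $\xi\in T_x\p\Om$, so $\p_\nu w(x)=0$ by \eqref{Gnonzero}.
\end{proof}

For diagonal metrics the boundary information depends on the direction of $\nu$.

\begin{lem}\label{diagbdry}
If $g_1$ and $g_2$ are diagonal, then $\nu_k\,\p_i\phi^j=0$ on $\Sigma$ whenever $i,j,k$ are distinct.
\end{lem}

\begin{proof}
At a point of $\Sigma$ we have $\p_i\phi^j=\delta_{ij}+\nu_iZ_j$, where $Z=\p_\nu X$. By \eqref{isom},
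\begin{equation*}
g_1=g_2+\nu\otimes Y+Y\otimes\nu,\qquad Y=g_2Z+\tfrac12g_2(Z,Z)\nu.
\end{equation*}
Since both metrics are diagonal,
\begin{equation}\label{offdiag}
\nu_lY_m+\nu_mY_l=0\quad\text{for }l\ne m.
\end{equation}
Let $i,j,k$ be distinct and suppose that $\nu_i\nu_k\ne0$. We must show that $Z_j=0$.

If $\nu_j=0$, then \eqref{offdiag} gives $Y_j=0$. Thus $(g_2Z)_j=0$, and so $Z_j=0$. If $\nu_j\ne0$, then any two of the numbers $Y_i/\nu_i$, $Y_j/\nu_j$, $Y_k/\nu_k$ have sum zero, so all three vanish. Taking $l=k$ in \eqref{offdiag} now gives $Y=0$. Hence $g_1=g_2$ at the point, and $Z=0$ by Lemma \ref{Dphi}.
\end{proof}

\section{The coupled system}\label{sec_system}

We keep the setting of \eqref{isom}. The notation $f=O(h)$ means that $\abs f\le Ch$ on $\ol\Om$, where $C$ may depend on the fixed smooth objects $g_1,g_2,G$ and $\phi$. No smallness is assumed. Smooth functions on $\ol\Om$ are Lipschitz and $D\phi$ is bounded, so every smooth covariant tensor field $T$ on $\ol\Om$ satisfies
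\begin{equation}\label{pull}
\phi^*T-T=O(\abs X+\abs{DX}).
\end{equation}
Let $\Gamma_1$ and $\Gamma_2$ be the Christoffel symbols of the two metrics. Since $\phi$ is an isometry,
\begin{equation}\label{christ}
\p_i\p_k\phi^j=\sum_l(\Gamma_1)^l_{ik}\,\p_l\phi^j-\sum_{l,m}\big((\Gamma_2)^j_{lm}\circ\phi\big)\,\p_i\phi^l\,\p_k\phi^m.
\end{equation}
For the rest of this section we assume \eqref{wG} and \eqref{Gnonzero}, and we put
\begin{equation*}
U=(w,X)\colon\ol\Om\to\R^{1+n},\qquad N=\abs U+\abs{\nabla U}.
\end{equation*}

\subsection{Differential inequalities}
For constant vectors $\xi,\eta\in\R^n$ define the operator
\begin{equation*}
K_{\xi,\eta}=G(\xi,\xi)\,\p_\eta^2+G(\eta,\eta)\,\p_\xi^2-2G(\xi,\eta)\,\p_\xi\p_\eta.
\end{equation*}

\begin{lem}\label{ineq}
We have $\nabla^2X=O(N)$, and $K_{\xi,\eta}w=O(N)$ for all unit vectors $\xi,\eta$.
\end{lem}

\begin{proof}
The right hand side of \eqref{christ} equals $(\Gamma_1-\Gamma_2)^j_{ik}+O(\abs X+\abs{DX})$. The Christoffel symbols are smooth functions of the metric and its first derivatives. Thus \eqref{wG} gives $\Gamma_1-\Gamma_2=O(\abs w+\abs{\nabla w})$, and the first claim follows.

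Let $R_g$ be the fully covariant curvature tensor of a metric $g$. With the appropriate sign convention, its coordinate expression gives
\begin{equation}\label{curv}
2R_g(\xi,\eta,\xi,\eta)=\p_\eta^2g(\xi,\xi)+\p_\xi^2g(\eta,\eta)-2\p_\xi\p_\eta g(\xi,\eta)+F_{\xi,\eta}(g,\nabla g),
\end{equation}
where $F_{\xi,\eta}$ is a smooth function. The second order part is linear in $g$, with constant coefficients. Subtracting \eqref{curv} for $g_2$ from \eqref{curv} for $g_1$ and using \eqref{wG}, we get
\begin{equation*}
2(R_{g_1}-R_{g_2})(\xi,\eta,\xi,\eta)=K_{\xi,\eta}w+O(\abs w+\abs{\nabla w}).
\end{equation*}
On the other hand $R_{g_1}=\phi^*R_{g_2}$, so the left hand side is $O(\abs X+\abs{DX})$ by \eqref{pull}.
\end{proof}

Each $K_{\xi,\eta}$ differentiates in only two directions. The condition \eqref{Gnonzero} allows us to combine these operators into an elliptic one.

\begin{lem}\label{elliptic}
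Every $x_0\in\ol\Om$ is the center of a ball $B$ on which there is an operator $P=\sum p^{ij}\p_i\p_j$, with smooth real coefficients and $(p^{ij})$ positive definite, such that
\begin{equation}\label{PU}
\abs{PU}\le C(\abs U+\abs{\nabla U})\quad\text{in }B\cap\Om.
\end{equation}
Here $P$ acts on each component of $U$.
\end{lem}

\begin{proof}
A quadratic form with at most one positive and at most one negative eigenvalue can be written as $\alpha^2-\beta^2$, with linear forms $\alpha,\beta$ that may be zero. It then vanishes on a hyperplane, namely on any hyperplane contained in the kernel of $\alpha-\beta$. By \eqref{Gnonzero}, the matrix $G(x_0)$ therefore has two nonzero eigenvalues of the same sign $\epsilon\in\{1,-1\}$.

Choose an orthonormal basis $\xi_1,\dots,\xi_n$ of eigenvectors of $\epsilon G(x_0)$, with eigenvalues $\lambda_1,\dots,\lambda_n$ such that $\lambda_1,\lambda_2>0$. Extend $G$ smoothly to a neighborhood of $\ol\Om$, and for $\kappa>0$ set
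\begin{equation*}
P=\epsilon\Big(\kappa K_{\xi_1,\xi_2}+\sum_{j=3}^nK_{\xi_1,\xi_j}\Big).
\end{equation*}
At $x_0$ this operator is
\begin{equation*}
\Big(\kappa\lambda_2+\sum_{j=3}^n\lambda_j\Big)\p_{\xi_1}^2+\kappa\lambda_1\p_{\xi_2}^2+\lambda_1\sum_{j=3}^n\p_{\xi_j}^2.
\end{equation*}
For large $\kappa$ all its coefficients are positive, so $(p^{ij})$ is positive definite on a ball around $x_0$. Lemma \ref{ineq} gives both $Pw=O(N)$ and $PX=O(N)$.
\end{proof}

\subsection{Proving that $\phi=\Id$}
We recall the unique continuation theorem of Aronszajn \cite{Aro57}; see also \cite[Section 17.2]{Hor85}. Let $P$ be an operator as in Lemma \ref{elliptic} on a ball $B$, and let $U\in H^2_{\rm loc}(B;\R^m)$ satisfy $\abs{PU}\le C(\abs U+\abs{\nabla U})$ almost everywhere. If $U$ vanishes on a nonempty open subset of $B$, then $U=0$ in $B$. Since the principal part is scalar, the case $m>1$ follows by summing the Carleman estimate over the components.

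\begin{prop}\label{rigid}
Let $n\ge3$, let $A$ be separating, and let $g_j(x)=g(A(x,a_j(x)))$ with $a_j\in C^\infty(\ol\Om;I)$. If a smooth diffeomorphism $\phi$ of $\ol\Om$ satisfies \eqref{isom} for a nonempty open set $\Sigma\subset\p\Om$, then $\phi=\Id$ and $a_1=a_2$.
\end{prop}

\begin{proof}
Let $\mathcal O\subset\Om$ be the open set of points near which $U$ vanishes identically.

Take $x_0\in\Sigma$ and a ball $B$ as in Lemma \ref{elliptic}, so small that $\ol B\cap\p\Om\subset\Sigma$. By Lemma \ref{cauchy}, the extension of $U$ by zero to $B\setminus\Om$ belongs to $H^2(B)$. It satisfies \eqref{PU} almost everywhere in $B$, and it vanishes on the nonempty open set $B\setminus\ol\Om$. Hence it vanishes in $B$, and $\mathcal O$ is nonempty.

If $x_0\in\Om$ lies in the closure of $\mathcal O$, take a ball $B\subset\Om$ centered at $x_0$ as in Lemma \ref{elliptic}. Then $U$ vanishes on the nonempty open set $B\cap\mathcal O$, and hence in $B$. Thus $\mathcal O$ is also closed in $\Om$. Since $\Om$ is connected, $U=0$.
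\end{proof}

For $n\ge3$, Theorem \ref{main} now follows from Theorem \ref{known}(a), Proposition \ref{rigid} and Lemma \ref{sep}(i).

\section{The planar case}\label{sec_plane}

We identify $\R^2$ with the complex plane and use the representation theorem of Bers and Nirenberg \cite{BN55}; see also \cite{AIM09}. Suppose that $D$ is a bounded domain and that $X\in W^{1,2}_{\rm loc}(D)$ satisfies
\begin{equation}\label{beltrami}
\abs{X_{\ol z}}\le k\abs{X_z}+C\abs X\quad\text{almost everywhere},
\end{equation}
with constants $k<1$ and $C$. Then $X=e^s(h\circ\chi)$, where $s$ is continuous, $\chi$ is a quasiconformal homeomorphism and $h$ is holomorphic. In particular, if $X$ vanishes on a nonempty open set, then $X=0$ in $D$.

\begin{prop}\label{rigid2}
Let $n=2$, let $A$ be separating, and let $\sigma_j(x)=A(x,a_j(x))$ with $a_j\colon\Om\to I$ measurable. Let $\phi\in W^{1,2}(\Om;\R^2)$ be a quasiconformal homeomorphism of $\Om$ with $\sigma_2=\phi_*\sigma_1$. If the trace of $\phi$ is the identity on a nonempty open set $\Sigma\subset\p\Om$, then $\phi=\Id$ and $a_1=a_2$ almost everywhere.
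\end{prop}

\begin{proof}
A quasiconformal map and its inverse preserve null sets, and $\det D\phi>0$ almost everywhere. All identities below hold almost everywhere. Put $X=\phi-\Id$ and $b=a_2\circ\phi$. Taking determinants in
\begin{equation}\label{law2}
(\det D\phi)\,\sigma_2\circ\phi=D\phi\,\sigma_1\,D\phi^T
\end{equation}
gives $\det A(\phi(x),b(x))=\det A(x,a_1(x))$. By Lemma \ref{sep}(ii) and compactness, $\abs{\p_t\det A}\ge c>0$. Therefore
\begin{align*}
c\abs{b(x)-a_1(x)}&\le\abs{\det A(x,b(x))-\det A(x,a_1(x))}\\
&=\abs{\det A(x,b(x))-\det A(\phi(x),b(x))}\le C\abs{X(x)}.
\end{align*}
Since $A$ is Lipschitz, it follows that
\begin{equation}\label{close}
\abs{\sigma_2\circ\phi-\sigma_1}\le C\abs X.
\end{equation}

Let $S_1=(\det\sigma_1)^{-1/2}\sigma_1$ and $S_2=(\det\sigma_1)^{-1/2}\,\sigma_2\circ\phi$. Both matrices have determinant one, and they and their inverses are bounded. Let $J$ be the rotation by $\pi/2$. For every invertible $2\times2$ matrix $L$ we have $(\det L)L^{-T}=JLJ^{-1}$. Thus \eqref{law2} can be written as $D\phi\,S_1J=S_2J\,D\phi$, or
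\begin{equation}\label{CR}
DX\,S_1J-S_2J\,DX=(S_2-S_1)J.
\end{equation}
Set $M=S_2^{-1/2}DX\,S_1^{1/2}$. Since $S_jJ=S_j^{1/2}JS_j^{-1/2}$, equations \eqref{close} and \eqref{CR} give
\begin{equation*}
\abs{MJ-JM}\le C\abs X.
\end{equation*}
In the Frobenius norm, every $2\times2$ matrix satisfies $\abs M^2=2\det M+\frac12\abs{MJ-JM}^2$. Also $\det M=\det DX$ and $\abs{DX}\le C\abs M$. Hence, for some $K\ge2$,
\begin{equation*}
\abs{DX}^2\le K\det DX+C\abs X^2.
\end{equation*}
Now $\abs{DX}^2=2(\abs{X_z}^2+\abs{X_{\ol z}}^2)$ and $\det DX=\abs{X_z}^2-\abs{X_{\ol z}}^2$. So \eqref{beltrami} holds in $\Om$ with $k^2=(K-2)/(K+2)$.

Let $B$ be a disc centered on $\Sigma$ with $\ol B\cap\p\Om\subset\Sigma$. The extension of $X$ by zero belongs to $W^{1,2}(\Om\cup B)$, satisfies \eqref{beltrami}, and vanishes on $B\setminus\ol\Om$. Hence $X=0$. Then $b=a_2$, and the bound $c\abs{b-a_1}\le C\abs X$ gives $a_1=a_2$.
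\end{proof}

Theorem \ref{planar} follows from Theorem \ref{known}(c) and Proposition \ref{rigid2}. The diffeomorphism in Theorem \ref{known}(b) fixes an arc of the boundary, so it preserves orientation and is quasiconformal. Proposition \ref{rigid2} therefore also completes the proof of Theorem \ref{main} for $n=2$.

\section{Known eigenvectors or eigenvalues}\label{sec_eigen}

In this section $n\ge3$ and \eqref{isom} holds with $\Sigma=\p\Om$. Unique continuation is replaced by the following estimate.

\begin{lem}\label{transport}
Let $V=(V_1,\dots,V_m)\in C^1(\ol\Om;\R^m)$, let $Y_1,\dots,Y_m$ be smooth vector fields on $\ol\Om$, and let $\rho\in C^\infty(\ol\Om)$. Suppose that for each $\alpha$,
\begin{equation*}
Y_\alpha\cdot\nabla\rho\ne0\ \text{ on }\ol\Om,\qquad\abs{Y_\alpha\cdot\nabla V_\alpha}\le C\abs V\ \text{ in }\Om,\qquad(Y_\alpha\cdot\nu)V_\alpha=0\ \text{ on }\p\Om.
\end{equation*}
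Then $V=0$.
\end{lem}

\begin{proof}
After changing the signs of some of the fields, we have $Y_\alpha\cdot\nabla\rho\ge c>0$ for all $\alpha$. For $\tau>0$ the divergence theorem gives
\begin{equation*}
0=\int_\Om e^{-\tau\rho}\Big(-\tau(Y_\alpha\cdot\nabla\rho)V_\alpha^2+2V_\alpha\,Y_\alpha\cdot\nabla V_\alpha+(\nabla\cdot Y_\alpha)V_\alpha^2\Big)\,dx.
\end{equation*}
Summing over $\alpha$, we get $c\tau\int_\Om e^{-\tau\rho}\abs V^2\,dx\le C'\int_\Om e^{-\tau\rho}\abs V^2\,dx$, with $C'$ independent of $\tau$. Take $\tau>C'/c$.
\end{proof}

\subsection{Diagonal conductivities}

\begin{prop}\label{rigid_diag}
If $g_1$ and $g_2$ are diagonal at every point, then $\phi=\Id$.
\end{prop}

\begin{proof}
Let $V$ be the collection of the functions $V_{ij}=\p_i\phi^j$ with $i\ne j$. For each such pair choose $k\notin\{i,j\}$, which is possible since $n\ge3$.

The Christoffel symbols of a diagonal metric vanish when their three indices are distinct. Hence in \eqref{christ} the term $l=j$ of the first sum and the term $(l,m)=(i,k)$ of the second sum are zero. Every other term contains an off-diagonal entry of $D\phi$ as a factor. Thus
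\begin{equation*}
\abs{\p_kV_{ij}}\le C\abs V\quad\text{in }\Om.
\end{equation*}
By Lemma \ref{diagbdry}, $\nu_kV_{ij}=0$ on $\p\Om$. Lemma \ref{transport} with $\rho=x_1+\dots+x_n$ gives $V=0$.

Consequently $X^j$ is constant along segments in $\Om$ parallel to the $x_i$-axis, for $i\ne j$. Each maximal segment ends on $\p\Om$, where $X=0$. Hence $X=0$.
\end{proof}

Since $g(\sigma)$ is diagonal whenever $\sigma$ is, Theorem \ref{diagthm} follows from Theorem \ref{known}(a). By a change of variables, it also holds for conductivities that are diagonal in any given global coordinate system on $\ol\Om$.

\subsection{Conductivities with known eigenvalues}
The matrices $\sigma$ and $g(\sigma)$ have the same eigenspaces, and the eigenvalues of one determine those of the other. Theorem \ref{eigthm} is therefore a consequence of Theorem \ref{known}(a) and the next result.

\begin{prop}\label{rigid_eig}
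Suppose that the matrix fields $g_1,g_2$ satisfy the assumptions made on $\sigma_1,\sigma_2$ in Theorem \ref{eigthm}, other than the equality of the DN maps. Then $\phi=\Id$.
\end{prop}

\begin{proof}
The eigenvalues $\mu_i=g_2(e_i,e_i)$ are smooth and positive. Since the number of distinct ones is constant and $\ol\Om$ is connected, any two of them agree everywhere or nowhere. Let $q_x$ be the monic polynomial whose roots are the distinct values among $\mu_1(x),\dots,\mu_n(x)$, each taken once. Its coefficients are smooth in $x$, and $q_x'(\mu_i(x))\ne0$ on $\ol\Om$.

The matrix function $F(x,g)=q_x(g)$ satisfies $F(x,g_j(x))=0$ for $j=1,2$. Differentiate these two identities in $x_l$ and subtract. With \eqref{pull}, this gives
\begin{equation*}
D_gF(x,g_2)\big[\p_l(g_1-g_2)\big]=O(\abs{g_1-g_2})=O(\abs X+\abs{DX}).
\end{equation*}
Since $e_i$ is a unit eigenvector of $g_2$, every symmetric matrix $h$ satisfies
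\begin{equation*}
e_i\cdot D_gF(x,g_2)[h]\,e_i=q_x'(\mu_i)\,e_i\cdot he_i.
\end{equation*}
Hence $e_i\cdot\big(\p_l(g_1-g_2)\big)e_i=O(\abs X+\abs{DX})$.

On the other hand, differentiating $g_1=D\phi^T(g_2\circ\phi)D\phi$ and using the boundedness of $\nabla^2X$, we find
\begin{equation*}
\p_l(g_1-g_2)=(\p_lDX)^Tg_2+g_2\,\p_lDX+O(\abs X+\abs{DX}).
\end{equation*}
It follows that $2\mu_i\,e_i\cdot(\p_lDX)e_i=O(\abs X+\abs{DX})$. The functions $V_{il}=e_i\cdot\p_lX$ therefore satisfy
\begin{equation*}
e_i\cdot\nabla V_{il}=O(\abs X+\abs{DX}).
\end{equation*}
Trivially also $e_1\cdot\nabla X^j=O(\abs{DX})$.

Let $V$ consist of all the $V_{il}$ and all the $X^j$. Then $\abs X+\abs{DX}\le C\abs V$. Since $g_1=g_2$ on $\p\Om$, Lemma \ref{Dphi} shows that $V=0$ on $\p\Om$. Lemma \ref{transport} now gives $V=0$.
\end{proof}

\begin{rmk}
Let $n=3$ and $\sigma_j=\alpha I_{3\times3}+\beta\,v_j\otimes v_j$, where $\alpha,\beta$ are given, $\beta$ never vanishes, and $v_j$ are smooth unit vector fields. This is the form of the tensor in a uniaxial crystal. Suppose that $v_2$ is nowhere parallel and nowhere orthogonal to a fixed vector $e$. Take $\rho=e\cdot x$ and $e_3=v_2$, and let $e_1,e_2\in v_2^\perp$ make the angles $\pm\pi/4$ with the projection of $e$ to $v_2^\perp$. By Theorem \ref{eigthm}, if the axes agree on $\p\Om$ and the DN maps agree, then the axes agree in $\Om$.
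\end{rmk}

\section{Sharpness}\label{sec_sharp}

The first result shows that the derivative condition in the definition of a separating family cannot be replaced by a weaker coordinate invariant condition on the pair $(A,\p_tA)$. The construction is the familiar rearrangement of layers.

\begin{prop}\label{example}
Let $n\ge2$ and $\sigma_0\in S_+^n$, and let $B\ne0$ be a symmetric matrix such that
\begin{equation*}
\frac{d}{dt}\Big|_{t=0}Q_\nu(\sigma_0+tB)=0\quad\text{for some }\nu\ne0.
\end{equation*}
Then there are a domain $\Om\subset\R^n$ and a smooth family $A\colon\ol\Om\times[-\delta,\delta]\to S_+^n$ with the following properties.
\begin{enumerate}
\item[(i)] For each $x$, the curve $t\mapsto A(x,t)$ is injective with nonvanishing derivative.
\item[(ii)] For each $x$, a linear change of variables, acting by \eqref{push}, takes $(\sigma_0,B)$ to $(A(x,0),\p_tA(x,0))$.
\item[(iii)] There are distinct $a_1,a_2\in C_c^\infty(\Om)$, arbitrarily close to $0$ in $C^\infty(\ol\Om)$, such that $A(\,\cdot\,,a_1)$ and $A(\,\cdot\,,a_2)$ have the same full DN map.
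\end{enumerate}
\end{prop}

\begin{proof}
After a rotation and a rescaling of $\nu$, we have $\nu=(0,\dots,0,1)$. By \eqref{Qblock}, the matrix $B$ has no $Q$-component in the coordinates \eqref{block}. Thus there is a curve
\begin{equation*}
A_0(t)=\sigma[Q,b_0+tb_1,c_0+tc_1],\qquad\abs t\le\delta,
\end{equation*}
with $A_0(0)=\sigma_0$, $A_0'(0)=B$ and $(b_1,c_1)\ne0$.

Let $\T=\R/2\pi\mathbb Z$, and let $M=\T^{n-1}\times[0,1]$ have coordinates $(x',s)$. Consider a conductivity $\sigma[Q,b(s),c(s)]$ on $M$ and the map
\begin{equation*}
\chi(x',s)=\Big(x'-\int_0^s\frac{b(r)}{c(r)}\,dr,\ \int_0^s\frac{dr}{c(r)}\Big).
\end{equation*}
This is a diffeomorphism from $M$ onto $\T^{n-1}\times[0,\ell]$, where $\ell=\int_0^1c^{-1}\,dr$. We have
\begin{equation*}
D\chi^{-1}\circ\chi=L=\begin{pmatrix}I&b\\0&c\end{pmatrix},\qquad\frac{L\diag(Q,1)L^T}{\det L}=\sigma[Q,b,c].
\end{equation*}
So $\chi$ pushes the conductivity forward to the constant matrix $\diag(Q,1)$. The restriction of $\chi$ to $\p M$ depends only on $\ell$ and $\int_0^1c^{-1}b\,dr$. Hence, for fixed $Q$, the DN map depends only on these two integrals.

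Take a small nonzero $\psi\in C_c^\infty((-1/6,1/6))$, and let $a_1(s)=\psi(s-1/3)$ and $a_2(s)=\psi(s-2/3)$. The two integrals are the same for $A_0(a_1(s))$ and $A_0(a_2(s))$, so these conductivities have the same DN map on $M$.

Finally, $\T^{n-1}$ embeds in $\R^n$ as a hypersurface. A closed tubular neighborhood of it gives a diffeomorphism $\Psi\colon M\to\ol\Om$. The family $A(\,\cdot\,,t)=\Psi_*A_0(t)$ and the functions $a_j\circ\Psi^{-1}$ have the stated properties.
\end{proof}

\begin{rmk}\label{torus}
Knowledge of the eigenvectors does not give uniqueness in general. In the proof above take $n=3$ and
\begin{equation*}
A_0(t)=\diag(e^{-t},e^{-t},e^t)=\sigma[I,0,e^t],
\end{equation*}
and use the embedding
\begin{equation*}
\Psi(\theta_1,\theta_2,s)=\big(r\cos\theta_2,\ r\sin\theta_2,\ (1+s)\sin\theta_1\big),\qquad r=3+(1+s)\cos\theta_1.
\end{equation*}
The columns of $D\Psi$ are orthogonal, so their directions are eigenvectors of $\Psi_*A_0(t)$ for every $t$. We obtain two different smooth conductivities on a toroidal shell that share a smooth orthonormal frame of eigenvectors and have the same full DN map.
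\end{rmk}

For a family with $m$ parameters, the natural analogue of the separating condition requires $t\mapsto Q_\nu(A(x,t))$ to be an injective immersion. In dimensions two and three this gives nothing beyond the case $m=1$ treated above.

\begin{prop}
Let $n\in\{2,3\}$, and let $t\mapsto A(t)\in S_+^n$ be smooth near $0\in\R^m$, with $m\ge2$. Then there is $\nu\ne0$ such that $t\mapsto Q_\nu(A(t))$ is not an immersion at $0$.
\end{prop}

\begin{proof}
For $n=2$ the form $Q_\nu(A)$ depends only on the scalar $\det A$. Let $n=3$, and let $G_1,G_2$ be two partial derivatives of $g(A(t))$ at $0$. By the proof of Lemma \ref{sep}(iii), it suffices to find a nontrivial linear combination of $G_1,G_2$ that vanishes on a plane. We may assume that they are linearly independent.

The real cubic form $\det(s_1G_1+s_2G_2)$ has a nontrivial zero. Thus their span has a basis $G,G'$ with $G$ singular. If $G$ is indefinite or has rank one, it vanishes on a plane. Otherwise, after a change of sign, $G=x^2+y^2$ in suitable linear coordinates $(x,y,z)$.

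Suppose that $G'$ contains the term $z^2$. Completing the square, rotating $(x,y)$ and rescaling $G'$, we may assume that $G'=z^2+\lambda x^2+\mu y^2$ with $\lambda\le\mu$. Then $G'-\mu G=z^2-(\mu-\lambda)x^2$ vanishes on a plane.

If $G'$ has no term $z^2$, a rotation of $(x,y)$ gives $G'=cxz+q(x,y)$ with a constant $c$ and a quadratic form $q$. Then $G'-q(0,1)G$ vanishes on the plane $x=0$.
\end{proof}

\end{document}
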